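\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\NA}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\charK}{\operatorname{char}\K}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{classification}{Classification theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Nichols algebras over non-abelian groups]
{A short proof of the classification\\ of Nichols algebras of rank at least
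three\\ over non-abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heckenberger and Vendramin determined, over an arbitrary field, the
braid-indecomposable tuples of at least three absolutely simple
Yetter-Drinfeld modules whose support generates a non-abelian group and whose
Nichols algebra is finite-dimensional. We give a shorter proof of their
theorem. It needs neither the classification in rank two nor any
classification of finite Weyl groupoids, and it involves no computer
calculation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Every Yetter-Drinfeld module $V$ over a group $G$ generates a graded braided
Hopf algebra $\NA(V)$, its Nichols algebra. Deciding when $\NA(V)$ is
finite-dimensional is the first step of the lifting method for pointed Hopf
algebras \cite{AS}. For braidings of diagonal type in characteristic zero this
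was done in \cite{H} by means of the Weyl groupoid, a tool which was extended to
semi-simple Yetter-Drinfeld modules in \cite{AHS,HS1}. Over non-abelian groups,
sums of two simple modules were settled in the series
\cite{HS2,HV1,HV2,HV3}. For more summands, Heckenberger and Vendramin
\cite[Thm.~2.5]{HV} obtained the following answer in terms of decorated Dynkin
diagrams, called skeletons.

\begin{classification}
Let $M$ be a braid-indecomposable tuple of at least three finite-dimensional
absolutely simple Yetter-Drinfeld modules over a non-abelian group generated by
their supports. Then $\dim\NA(M)<\infty$ if and only if $M$ has a skeleton of
finite type, if and only if $M$ admits all reflections and has a finite Weyl
groupoid.
\end{classification}

Many of these Nichols algebras were constructed by Lentner \cite{Le}, and their
liftings are studied in \cite{ALS}. A twisted version of the rank two
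classification is given in \cite{Li}. The only proof of the theorem known to us
is the original one. In addition to its own calculations, it uses the rank two
classification, the computer-assisted classification of finite Weyl groupoids
of rank three \cite{CH2}, and the classification of finite Weyl groupoids with
two objects \cite{CH1}.

Here we deduce the theorem from the general theory of reflections. Two
elementary tools replace the three classifications.

\medskip
\noindent\emph{A bound on supports.} If $(\ad V)^m(W)\ne0$ and
$(\ad V)^{m+1}(W)=0$ for simple $V,W$ and $m\ge1$, then an element of $\supp W$
commutes with all but at most $2m$ elements of $\supp V$. If the squared
braiding of $V\ot W$ is a scalar, then $|\supp V|\le 2m-1$. The cases $m=1,2$
determine all supports that we meet. The underlying Lemma~\ref{lem:insert}
extends \cite[Prop.~5.5]{HV1}.

\medskip
\noindent\emph{Planes of roots.} Two roots which form a base of the roots in
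their plane become simple after suitable reflections
\cite[Thm.~2.4, Cor.~2.5]{CH2}. Hence the adjoint powers of the corresponding
modules are simple or zero. We apply this to three pairs of roots. It excludes
the tuples for which \cite{HV} consults lists of Weyl groupoids.

\medskip
From \cite{HV} we keep the outline: pass to a tuple with a Cartan matrix of
finite type, work inwards from a leaf of its Dynkin diagram, and check that the
list of skeletons is stable under reflections. Several auxiliary statements
also come from there and from \cite{HS2,HV3}. We indicate them and prove all of
them.

Section~\ref{sec:prelim} lists the results that we quote, and
Section~\ref{sec:main} states the theorem. The two tools are developed in
Sections~\ref{sec:Cartan} and~\ref{sec:aux}. Section~\ref{sec:skeletons} treats
the reflections of skeletons. In Sections~\ref{sec:ACF} and~\ref{sec:B} we go
through the Cartan matrices of finite type, and Section~\ref{sec:proof}
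finishes the proof. The calculations with pairs of modules are collected in
Appendix~\ref{app}, which depends only on Sections~\ref{sec:prelim}
and~\ref{sec:aux}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Yetter-Drinfeld modules}\label{sub:YD}
Let $G$ be a group and $\K$ a field of any characteristic. Outside
Section~\ref{sec:main} we take $\K$ algebraically closed, see
Remark~\ref{rem:field}. We write $G^g$ for the centralizer of $g$ and
$g\tr h=ghg^{-1}$, and we say that $g$ \emph{moves} $h$ if $g\tr h\ne h$. Two
subsets of $G$ \emph{commute} if they do so elementwise. If $\{s,s'\}$ is a
conjugacy class with two elements, then $ss'=s's$ is central and $G^s$ is normal
of index two. Hence all elements of a class which does not commute with
$\{s,s'\}$ interchange $s$ and $s'$.

A \emph{module} is a finite-dimensional Yetter-Drinfeld module
$V=\bigoplus_g V_g$ over $G$. Its support is $\{g:V_g\ne0\}$, and the braiding
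is $c(v\ot w)=gw\ot v$ for $v\in V_g$. If $V$ is simple, then $\supp V$ is a
conjugacy class and each $g\in\supp V$ acts on the simple $G^g$-module $V_g$ by
the same scalar $q_V$. We say that $V$ \textbf{has $n$ points} if it is simple
and $\dim V=|\supp V|=n$.

Write $c^2=c_{W,V}c_{V,W}$. If $c^2$ is a scalar on $V\ot W$, we denote this
scalar by $\lambda(V,W)$. If $(c^2)^2$ is a scalar, we denote it by
$\kappa(V,W)$. Both symbols are symmetric. The following rules are immediate
from the formula for $c$ and will mostly be used without mention.
\begin{enumerate}
\item[(a)] For simple $V,W$, each $g\in G$ acts on $(V\ot W)_g$ as $q_Vq_Wc^2$.
\item[(b)] If $\lambda(V,W)$ is defined, then the supports commute, each
$t\in\supp W$ acts on each $V_s$ by a scalar, and
$\lambda(V^*,W)=\lambda(V,W)^{-1}$.
\item[(c)] For a non-zero subquotient $T$ of $U\ot V$ we have
\[ \lambda(T,W)=\lambda(U,W)\lambda(V,W),\qquad
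   \kappa(T,W)=\lambda(U,W)^2\kappa(V,W), \]
whenever the right hand side is defined.
\item[(d)] Let $V$ be simple and $\dim L=1$. Then $\lambda(L,V)$ is defined,
$L\ot V$ is simple, $q_{L\ot V}=q_Lq_V\lambda(L,V)$, $\lambda(L,L)=q_L^2$, and
$q_{V^*}=q_V$.
\item[(e)] Let $V$ have two points and support $\{s,s'\}$. Let $\ell_V$ be the
scalar by which $s's^{-1}$ acts on $V_s$. It does not depend on the choice of
$s$, and $\ell_V=\ell_{V^*}=\ell_{L\ot V}$ if $\dim L=1$. On $V_s\ot V_{s'}$ we
have $c^2=q_V^2\ell_V^2$.
\end{enumerate}

\subsection{Adjoint powers}
The braided adjoint action of $\NA(V)$ on $\NA(V\oplus W)$ is given by
$(\ad v)(y)=vy-(gy)v$ for $v\in V_g$. On $V^{\ot n}\ot W$ let $c_k$ be the
braiding of the factors $k$ and $k+1$, and let $\tau$ be $c^2$ on the last two
factors. By \cite[Prop.~6.5]{HS1} and \cite[Thm.~1.1]{HS2}, the quantum
symmetrizer identifies $(\ad V)^m(W)$ with a submodule
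$X_m=X_m^{V,W}$ of $V^{\ot m}\ot W$, and $(\ad v)(y)=\varphi_{m+1}(v\ot y)$ for
$y\in X_m$, where
\begin{equation}\label{eq:phi}
\varphi_{m+1}=\sum_{k=1}^{m+1}(A_k-B_k),\qquad
A_k=c_{k-1}\cdots c_1,\quad B_k=c_k\cdots c_m\,\tau\,c_m\cdots c_1 .
\end{equation}
This is the recursion of \cite{HS2} written out. In particular
$\varphi_1=1-\tau$ and $\varphi_2=1-c_1\tau c_1+(1-\tau)c_1$. We put
$a_{V,W}=-\sup\{m:X_m\ne0\}$. Thus $a_{V,W}=0$ means $\lambda(V,W)=1$.

\subsection{Weyl groupoids and root systems}
Let $M=(M_1,\dots,M_\theta)$ be a tuple of simple modules and
$\NA(M)=\NA(\bigoplus_iM_i)$. We abbreviate $q_{M_i}$, $\ell_{M_i}$,
$\lambda(M_i,M_j)$, $\kappa(M_i,M_j)$ and $\supp M_i$ by $q_i$, $\ell_i$,
$\lambda_{ij}$, $\kappa_{ij}$ and $O_i$. The Cartan matrix $A^M$ has entries
$a_{ii}=2$ and $a_{ij}=a_{M_i,M_j}$ for $i\ne j$. If its $i$-th row is finite,
the reflection $R_i(M)$ and the map $s_i^M\in\mathrm{GL}(\Z^\theta)$ are
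given by
\[ R_i(M)_i=M_i^*,\quad R_i(M)_j=X_{-a_{ij}}^{M_i,M_j}\ \ (j\ne i),\qquad
   s_i^M(\alpha_j)=\alpha_j-a_{ij}\alpha_i, \]
where $\alpha_1,\dots,\alpha_\theta$ is the standard basis.

The tuple \emph{admits all reflections} if all iterated reflections are defined.
In this case a sequence $(i_1,\dots,i_k)$ yields tuples
$N^m=R_{i_m}\cdots R_{i_1}(M)$, maps $w_m=s_{i_1}^{N^0}\cdots s_{i_m}^{N^{m-1}}$
and vectors $\beta_m=w_{m-1}(\alpha_{i_m})$. The vectors obtained in this way
form the set $\Delta^M$ of (real) \emph{roots}. The reflections of $M$ form a
Cartan graph \cite[Thm.~14.2.12]{HS3}. Therefore
$\Delta^M=\Delta_+^M\cup-\Delta_+^M$ with $\Delta^M_+\subseteq\N_0^\theta$, the
map $s_i^M$ sends $\Delta^M_+\setminus\{\alpha_i\}$ onto
$\Delta^{R_i(M)}_+\setminus\{\alpha_i\}$, and the Weyl groupoid $\cW(M)$ is
finite if and only if $\Delta^M$ is finite \cite[\S2]{CH1}. If $M$ admits all
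reflections and $\cW(M)$ is finite, we say that $M$ \textbf{has a finite root
system}. A sequence is \emph{reduced} if all its $\beta_m$ are positive.

\begin{thm}[{\cite[Thms.~3.8, 3.12, Cor.~3.18, Prop.~3.23]{AHS}}]\label{thm:AHS}
If $R_i(M)$ is defined, then its entries are simple, its Cartan matrix has the
same $i$-th row as $A^M$, and $R_iR_i(M)\simeq M$. If $\dim\NA(M)<\infty$, then
$M$ has a finite root system.
\end{thm}

\begin{thm}[{\cite[Thm.~2.6]{HS2}, see also \cite[Thm.~7.2]{HS1}}]\label{thm:PBW}
Let $M$ have a finite root system. Then there are simple submodules
$M_\beta\subseteq\NA(M)$ of degree $\beta$, for $\beta\in\Delta^M_+$, with the
following properties.
\begin{enumerate}
\item $\NA(M)\simeq\bigotimes_\beta\NA(M_\beta)$ as $\N_0^\theta$-graded modules.
\item $M_{\beta_k}\simeq (N^{k-1})_{i_k}$ for every reduced sequence
$(i_1,\dots,i_k)$.
\item For $i\ne j$, the module $X_m^{M_i,M_j}$ is isomorphic to
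$M_{\alpha_j+m\alpha_i}$ if $\alpha_j+m\alpha_i$ is a root, and is zero
otherwise.
\end{enumerate}
\end{thm}

In \cite{HS2} the $M_\beta$ are attached to a reduced expression of a longest
element, and every reduced sequence extends to such an expression \cite{HY}. The
choice does not matter, because (1) determines the class of $M_\beta$ in the
Grothendieck ring by induction on the height of $\beta$. The same comparison
gives (3), since the part of $\NA(M)$ with degrees in $\alpha_j+\N_0\alpha_i$ is
$\bigoplus_mX_m^{M_i,M_j}\ot\NA(M_i)$ by \cite[\S3]{AHS}.

\section{Main result}\label{sec:main}

The next definition transcribes the diagrams of \cite[\S2]{HV}.

\begin{defn}\label{def:skeleton}
Let $\theta\ge3$. The tuple $M$ \textbf{has a skeleton of finite type} if, after
renumbering, the following hold for some row of Table~\ref{tab:skeletons}.
\begin{enumerate}
\item Each $M_i$ has $d_i$ points, and the conditions in the last column hold.
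\item If $i,j$ are adjacent in the Dynkin diagram of the given matrix and
$d_i,d_j>1$, then $O_i$ and $O_j$ do not commute. Such an edge is called
\textbf{dashed}.
\item $A^M$ is the given matrix.
\end{enumerate}
\end{defn}

\begin{table}[ht]
\caption{Skeletons of finite type. Here $p\in\K$ and $p^2-p+1=0$.}
\label{tab:skeletons}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|p{4.1cm}|}
\hline
type & matrix & $(d_1,\dots,d_\theta)$ & conditions\\ \hline
$\alpha_\theta,\delta_\theta,\varepsilon_{6,7,8}$ & $A_\theta,D_\theta,E_{6,7,8}$
 & $(2,\dots,2)$ & \\ \hline
$\beta_\theta$ & $B_\theta$, $a_{\theta,\theta-1}=-2$ & $(2,\dots,2)$
 & $\charK=3$\\ \hline
$\gamma_\theta$ & $C_\theta$, $a_{\theta-1,\theta}=-2$ & $(2,\dots,2,1)$
 & $\charK\ne2$,\newline $q_\theta=\lambda_{\theta-1,\theta}=-1$\\ \hline
$\varphi_4$ & $F_4$, $a_{32}=-2$ & $(1,1,2,2)$
 & $\charK\ne2$,\newline $q_1=q_2=\lambda_{12}=\lambda_{23}=-1$\\ \hline
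$\beta_3'$ & $B_3$, $a_{32}=-2$ & $(1,1,3)$
 & $q_1=q_2=p$,\newline $\lambda_{12}=\lambda_{23}=p^{-1}$\\ \hline
$\beta_3''$ & as for $\beta_3'$, but $a_{21}=-2$ & $(1,2,3)$
 & $q_1=p$, $\ell_2=-p$,\newline $\lambda_{12}=p^{-1}$\\ \hline
\end{tabular}
\end{table}

Note that $p^3=-1$ and $p\ne1$, and that $p=-1$ if and only if $\charK=3$. A
tuple is \emph{braid-indecomposable} if $\bigoplus_iM_i$ is not a direct sum of
non-zero modules $M',M''$ with $\lambda(M',M'')=1$.

\begin{thm}\label{thm:main}
Let $\K$ be any field, let $\theta\ge3$, and let $M$ be a braid-indecomposable
$\theta$-tuple of finite-dimensional absolutely simple Yetter-Drinfeld modules
over a non-abelian group $G$ which is generated by their supports. Then these
conditions are equivalent.
\begin{enumerate}
\item The tuple $M$ has a skeleton of finite type.
\item $\dim\NA(M)<\infty$.
\item The tuple $M$ admits all reflections and $\cW(M)$ is finite.
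\end{enumerate}
\end{thm}

\begin{rem}\label{rem:field}
Nichols algebras and adjoint powers commute with field extensions. Hence Cartan
matrices, roots and the three conditions are unchanged when $\K$ is replaced by
its algebraic closure. Of braid-indecomposability we use only the consequence
that the Dynkin diagram of $A^M$ is connected. So we may assume that $\K$ is
algebraically closed.
\end{rem}

\section{Finite Cartan graphs}\label{sec:Cartan}

In this section $M$ has a finite root system. The first lemma and its proof are
those of \cite[Thm.~4.2]{HV}.

\begin{lem}\label{lem:finitetype}
If $A^M$ is indecomposable, then some iterated reflection of $M$ has an
indecomposable Cartan matrix of finite type.
\end{lem}

\begin{proof}
By rules (b) and (c), a decomposition of the Cartan matrix persists under
reflections. As reflections are involutive, all iterated reflections $N$ of $M$
have indecomposable Cartan matrices. Choose $N$ and $x\in\Delta^N_+$ such that
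the height of $x$ is maximal. Since $s_i^N(x)=x-(A^Nx)_i\alpha_i$, we have
$A^Nx\ge0$. If $A^Nx=0$, then all $s_i^N$ fix $x$, and each $(R_i(N),x)$ is again
a maximal choice. Some sequence of reflections makes $x$ negative, so there is a
maximal choice with $A^Nx\ne0$. By \cite[Thm.~4.3]{K}, an indecomposable Cartan
matrix $A$ with $Ax\ge0$ and $Ax\ne0$ for some $x\ge0$ is of finite type.
\end{proof}

The second lemma is \cite[Cor.~2.5]{CH2} for two roots, with the modules carried
along.

\begin{lem}\label{lem:plane}
Let $\beta,\gamma\in\Delta_+^M$ be distinct. Assume that every positive root in
$P=\R\beta+\R\gamma$ is a non-negative combination of $\beta$ and $\gamma$. Then
$X_m^{M_\beta,M_\gamma}$ is simple or zero for all $m$. If it is non-zero for
$m=1$, then $\beta+\gamma$ is a root.
\end{lem}

\begin{proof}
Choose a linear form $f_0$ on $\R^\theta$ which vanishes on $P$ and on no root
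outside $P$. Let $f=f_0+\eta\cdot\mathrm{height}$, where $\eta>0$ is so small
that $f$ and $f_0$ have the same sign on the roots outside $P$. We build a
sequence, with final tuple $N$ and final map $w$, by appending an index $i$ as
long as there is one with $f(w\alpha_i)<0$. Such a step removes $w\alpha_i$ from
the set $\{\alpha\in w(\Delta^N_+):f(\alpha)<0\}$ and adds nothing to it.
Initially this set lies in $\Delta^M_+$. Hence the sequence is reduced and the
process stops.

At the end $f(w\alpha_i)>0$ and $f_0(w\alpha_i)\ge0$ for all $i$. Thus $\beta$
and $\gamma$ are non-negative combinations of those $w\alpha_i$ which lie in
$P$. There are exactly two of these, say $w\alpha_i$ and $w\alpha_j$. They have
positive height, so they span the same cone as $\beta$ and $\gamma$. Roots are
primitive vectors, and hence we may assume that $w\alpha_i=\beta$ and
$w\alpha_j=\gamma$. Then $(M_\beta,M_\gamma)\simeq(N_i,N_j)$ by
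Theorem~\ref{thm:PBW}(2). Now apply Theorem~\ref{thm:PBW}(3) to $N$.
\end{proof}

\section{Auxiliary lemmas}\label{sec:aux}

\subsection{A bound on supports}
Let $V,W$ be simple modules. A tuple $g=(g_1,\dots,g_{m+1})$ \emph{occurs} in
$X_m$ if some element of $X_m$ has a non-zero component in
$V_{g_1}\ot\cdots\ot V_{g_m}\ot W_{g_{m+1}}$. For $j\le m$ put
$g_j^*=(g_{j+1}\cdots g_{m+1})^{-1}\tr g_j$. The case $n=1$ of the first claim
below is contained in \cite[Prop.~5.5]{HV1}.

\begin{lem}\label{lem:insert}
Let $m\ge0$, let $g$ occur in $X_m$, and let $r\in\supp V$ be different from
$g_j$ and $g_j^*$ for all $j\le m$.
\begin{enumerate}
\item Assume that $r$ moves some entry of $g$. If $X_{m+n}=0$, then
$\NA(V_r)$ vanishes in degree $n$. In particular $X_{m+1}\ne0$.
\item If $\lambda(V,W)$ is defined and is not $1$, then $X_{m+1}\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply \eqref{eq:phi} to a tensor with first factor in $V_r$. The term $A_k$ can
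contribute to the component with tuple of degrees $h$ only if $h_k=r$, and $B_k$
only if $h_k^*=r$. Let $y\in X_m$ have a non-zero component $y_g$.

(1) Let $k$ be maximal such that $r$ moves $g_k$. Then $r$ does not commute with
$u=g_k\cdots g_{m+1}$. Consider
\[ g^{(n)}=(r^n\tr g_1,\dots,r^n\tr g_{k-1},
   \underbrace{r,\dots,r}_{n},g_k,\dots,g_{m+1}). \]
Its starred entries are the $g_j^*$ and $u^{-1}\tr r$, so none of them is $r$.
Among its first $m+n$ entries only the inserted ones equal $r$. Hence only
$A_k,\dots,A_{k+n-1}$ contribute to $g^{(n)}$, and each of them does so from
$g^{(n-1)}$. Write $y_g=\sum y'\ot y''$ with $y'\in V^{\ot(k-1)}$, and let
$v_1,\dots,v_n\in V_r$. By induction on $n$, the component of
$(\ad v_1)\cdots(\ad v_n)(y)$ at $g^{(n)}$ is
\[ \sum r^ny'\ot S_n(v_1\ot\cdots\ot v_n)\ot y'', \]
where $S_n=(A_1+\dots+A_n)(\id\ot S_{n-1})$ is the quantum symmetrizer. So
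$X_{m+n}=0$ forces $S_n=0$ on $V_r^{\ot n}$.

(2) Only $A_{m+1}$ and $B_{m+1}=\lambda(V,W)A_{m+1}$ contribute to the tuple
$(r\tr g_1,\dots,r\tr g_m,r,g_{m+1})$. For $0\ne v\in V_r$, this component of
$(\ad v)(y)$ is $(1-\lambda(V,W))A_{m+1}(v\ot y_g)\ne0$.
\end{proof}

The braiding of $V_r$ is $q_V$ times the flip. Hence $\NA(V_r)$ vanishes in
degree two if and only if $\dim V_r=1$ and $q_V=-1$.

\begin{cor}\label{cor:bound}
Let $a_{V,W}=-m$ with $1\le m<\infty$.
\begin{enumerate}
\item Each $t\in\supp W$ moves at most $2m$ elements of $\supp V$.
\item If $\lambda(V,W)$ is defined, then $|\supp V|\le2m-1$.
\item If $m=1$, then $\supp V$ is commutative. If moreover $\supp V$ and
$\supp W$ do not commute, then $\dim V=|\supp V|$ and $q_V=-1$.
\end{enumerate}
\end{cor}

\begin{proof}
As $X_m$ is non-zero and $G$-stable, each $t\in\supp W$ is the last entry of a
tuple $g$ occurring in $X_m$. Lemma~\ref{lem:insert} gives (1), and it gives (2)
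because there $g_m^*=g_m$. If $m=1$, then $g_1$ commutes with all elements of
$\supp V$ except possibly $g_1^*$. A permutation cannot move exactly one
element, so $g_1$ commutes with $\supp V$, and so do its conjugates. The last
claim is Lemma~\ref{lem:insert}(1) for $X_0$ and $n=2$.
\end{proof}

\begin{lem}\label{lem:scalar}
Assume that $\lambda=\lambda(V,W)$ is defined and is not $1$. Then $X_1=V\ot W$
and $X_2=Y\ot W$, where $Y=(1+c)(1-\lambda c)(V\ot V)$.
\begin{enumerate}
\item $a_{V,W}=-1$ if and only if $\dim V=1$ and $q_V\in\{-1,\lambda^{-1}\}$.
\item If $V$ has two points and $X_2$ is simple, then
$q_V\in\{-1,\lambda^{-1}\}$.
\item Let $V$ have $n\ge2$ points and let $q_V=-1$. If $\dim Y\le n-1$, then
$a_{V,W}=-2$.
\end{enumerate}
\end{lem}

\begin{proof}
The first sentence is \eqref{eq:phi} with $\tau=\lambda$. Put
$\psi=(1+c)(1-\lambda c)$. For $r\ne s$ and $x\in V_r\ot V_s$, the component of
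$\psi(x)$ in $V\ot V_r$ is $(1-\lambda)c(x)$. So $\psi$ is injective on
$V_r\ot V_s$. On $V_r\ot V_r$ we have
$\psi=1-\lambda q_V^2+(1-\lambda)q_V\cdot\mathrm{flip}$, which vanishes if and
only if $\dim V_r=1$ and $(1+q_V)(1-\lambda q_V)=0$. This proves (1). It also
proves (2), since $\bigoplus_rV_r\ot V_r$ and $\bigoplus_{r\ne s}V_r\ot V_s$ are
$\psi$-stable submodules.

(3) Let $0\ne v\in V_r$. The $n-1$ lines $\psi(v\ot V_s)$ with $s\ne r$ have
different degrees, so they span $Y$. Thus $0\ne X_2=(\ad v)(X_1)$. Since
$v^2=0$, we get $(\ad v)(X_2)=0$ for all homogeneous $v$.
\end{proof}

\subsection{Small conjugacy classes}
The next three lemmas are variants of arguments in \cite[\S5]{HV}.

\begin{lem}\label{lem:eps}
Let $A,V$ have two points and non-commuting supports. Then there is a central
involution $\epsilon$ such that $\supp A=\{r,\epsilon r\}$,
$\supp V=\{s,\epsilon s\}$ and $rs=\epsilon sr$. Hence $\ell_V^2=1$ and
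$\lambda(V,V)=q_V^2$.
\end{lem}

\begin{proof}
Let the supports be $\{r,r'\}$ and $\{s,s'\}$, and put
$\epsilon=rsr^{-1}s^{-1}=s's^{-1}=rr'^{-1}$. The last two expressions show that
$s\tr\epsilon$ equals both $\epsilon$ and $\epsilon^{-1}$. Every conjugate of
$s's^{-1}$ is $\epsilon^{\pm1}$, so $\epsilon$ is central.
\end{proof}

\begin{lem}\label{lem:next}
Let $A,V,\epsilon$ be as in Lemma~\ref{lem:eps}, and let $W$ be simple with
$\lambda(A,W)=1$. Then either $\lambda(V,W)$ is defined, or $s\tr t=\epsilon t$
for all $s\in\supp V$ and $t\in\supp W$.
\end{lem}

\begin{proof}
If the supports of $V$ and $W$ do not commute, then $t\tr s=\epsilon s$ for all
$s$ and $t$, which is the second alternative. Assume that they commute, and let
$r\in\supp A$. As $r$ acts on $W_t$ by a scalar, the two elements $s$ and
$r\tr s$ of $\supp V$ act on $W_t$ in the same way. This operator therefore
commutes with $G^t$, and it is a scalar by Schur's lemma. So $c^2$ is a scalar on
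$V_s\ot W_t$. Since $r$ moves $s$ and fixes $t$, the group $G$ is transitive on
$\supp V\times\supp W$, and the scalar does not depend on $(s,t)$.
\end{proof}

\begin{lem}\label{lem:leaf}
Let $M$ be a tuple whose supports generate $G$. Assume that $a_{ij}=a_{ji}=-1$
and that $a_{ik}=0$ for $k\ne i,j$. Then either $\dim M_i=1$, or $M_i$ and $M_j$
have two points and non-commuting supports.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:bound}(3), $O_i$ and $O_j$ are commutative. So $O_i$
commutes with $O_k$ for all $k\ne j$. Suppose that it also commutes with $O_j$.
Then it consists of one central element, and all $O_k$ with $k\ne j$ act on $M_i$
by scalars. A common eigenvector of $O_j$ spans a submodule, so $\dim M_i=1$.

Otherwise the elements of $O_j$ act on $O_i$ by transpositions, by
Corollary~\ref{cor:bound}(1). These commute and generate a transitive group, so
$|O_i|=2$. Then an element of $O_i$ moves all elements of $O_j$. Hence
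$|O_j|=2$, and Corollary~\ref{cor:bound}(3) gives the dimensions.
\end{proof}

\begin{lem}\label{lem:S3}
Let $O$ be a conjugacy class of a non-abelian group $G$. Assume that
\begin{enumerate}
\item $|O|\le3$ and $G$ is generated by $Z(G)\cup O$, or
\item $|O|=3$ and $G$ is generated by $Z(G)\cup O\cup\{s,s'\}$, where $\{s,s'\}$
is a class with two elements which does not commute with $O$.
\end{enumerate}
Then $|O|=3$ and $G/Z(G)\simeq\Sy_3$.
\end{lem}

\begin{proof}
Consider the action of $G$ on $O$. In case (1), $O$ is not commutative. So
$|O|=3$, and each $t\in O$ acts as the transposition fixing $t$. In case (2), $s$
moves all elements of $O$, so it acts as a $3$-cycle. Its conjugate $s'$ acts as
the inverse cycle, because $ss'$ is central. In both cases the image of $G$ is
$\Sy_3$. The non-central generators have distinct images, so the kernel
centralizes them and equals $Z(G)$.
\end{proof}

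\section{Skeletons of finite type}\label{sec:skeletons}

Let $\cS$ be a row of Table~\ref{tab:skeletons}. If $\cS$ is $\beta_3'$ or
$\beta_3''$, we assume in this section that $G/Z(G)\simeq\Sy_3$. By
Lemma~\ref{lem:S3} this is automatic in the setting of Theorem~\ref{thm:main}.
The next two propositions are proved type by type in \cite[\S\S6--9]{HV}.

\begin{pro}\label{pro:criterion}
Let $M$ satisfy Definition~\ref{def:skeleton}(1),(2) for $\cS$. Then $M$ has the
skeleton $\cS$ if and only if
\begin{enumerate}
\item $\lambda_{ij}=1$ for all distinct non-adjacent $i,j$,
\item $\kappa_{ij}=1$ for all dashed edges, and
\item $q_i=-1$ whenever $d_i>1$, except that $q_\theta=1$ in type $\beta_\theta$.
\end{enumerate}
\end{pro}

\begin{proof}
Condition (1) accounts for the zero entries of the matrix. Assume that $M$ has
the skeleton $\cS$. Every dashed edge $\{i,j\}$ has an end $i$ with $d_i=2$ and
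$a_{ij}=-1$. Every vertex with two points is such an end, except for $\theta$ in
type $\beta_\theta$. So (2) and (3) follow from Lemmas~\ref{lem:dashed}(2),(3)
and~\ref{lem:three}(2).

Conversely, assume (1)--(3) and let $i,j$ be adjacent. If $d_i=1$, then
$q_i=\lambda_{ij}^{-1}\ne1$, so $a_{ij}=-1$ by Lemma~\ref{lem:scalar}(1). If
$d_i=2$ and the edge is dashed, then $a_{ij}$ is given by
Lemma~\ref{lem:dashed}(2),(3). If $d_i=2$ and $d_j=1$, then
\begin{equation}\label{eq:ell}
\lambda_{ij}^2\ell_i^2=1,
\end{equation}
by the table in type $\beta_3''$ and by Lemma~\ref{lem:eps} in types
$\gamma_\theta$ and $\varphi_4$. So $a_{ij}=-2$ by Lemma~\ref{lem:21}. If
$d_i=3$, then $a_{ij}=-2$ by Lemma~\ref{lem:D}.
\end{proof}

\begin{pro}\label{pro:reflect}
If $M$ has the skeleton $\cS$, then so does $R_i(M)$ for each $i$, except that
$R_3$ interchanges the types $\beta_3'$ and $\beta_3''$.
\end{pro}

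\begin{proof}
We check the hypothesis and the conditions of Proposition~\ref{pro:criterion}
for $M'=R_i(M)$, whose data we mark with a prime. Dualizing does not change
$d_i$, $q_i$ or $\ell_i$. Let $k\ne i$ be non-adjacent to $i$. Then $M_k'=M_k$
and $\lambda_{ik}=1$. By rules (b) and (c), the prescribed values of
$\lambda_{jk}$ and $\kappa_{jk}$ are preserved for all $j$, and dashed edges at
$k$ stay dashed. It remains to consider the neighbours $j$ of $i$, the edges
$\{i,j\}$, and the pairs $j,k$ of distinct neighbours of $i$.

Let $d_i=1$. Then $M_j'=M_i\ot M_j$ and $q_i\lambda_{ij}=1$. So $d_j$, $q_j$ and
$\ell_j$ are unchanged, $\lambda'_{ij}=(q_i^2\lambda_{ij})^{-1}=\lambda_{ij}$,
and $\lambda'_{jk}=q_i^2\lambda_{ij}\lambda_{ik}=1$.

Let $d_i=2$ and $q_i=-1$. If $\{i,j\}$ is dashed, then by
Lemma~\ref{lem:dashed}(1) it stays dashed and $d_j,q_j$ are unchanged. Moreover
$a'_{ij}=-1$ by Theorem~\ref{thm:AHS}, so $\kappa'_{ij}=1$ by
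Lemma~\ref{lem:dashed}(2). If $d_j=1$, then $d_j$, $q_j$ and $\lambda_{ij}$ are
unchanged by \eqref{eq:ell} and Lemma~\ref{lem:21}. For two neighbours $j,k$,
either $d_j=d_k=2$, or one has one point and the other is joined to $i$ by a
dashed edge. So $\lambda'_{jk}=1$ by Lemma~\ref{lem:222} or Lemma~\ref{lem:21}.

Let $i=\theta$ in type $\beta_\theta$, and put $V=M_\theta$ and
$X=X_1^{V,M_{\theta-1}}$. Then $M'_{\theta-1}=X_1^{V,X}$ by
Lemma~\ref{lem:dashed}(3). As $\lambda(V,V)=1$, we have
$\kappa(V,X)=\kappa(V,M'_{\theta-1})=1$. Two applications of
Lemma~\ref{lem:dashed}(1) show that the edge stays dashed and that
$d_{\theta-1},q_{\theta-1}$ are unchanged. Lemma~\ref{lem:dashed}(3) gives
$\kappa(V^*,M'_{\theta-1})=1$.

Finally, the case $d_i=3$ is Lemma~\ref{lem:D}.
\end{proof}

\begin{cor}\label{cor:finite}
If $M$ has the skeleton $\cS$, then $M$ has a finite root system and
$\dim\NA(M)<\infty$. In type $\beta_3'$ the vectors $\alpha_1+\alpha_2+\alpha_3$
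and $\alpha_1+2\alpha_2+3\alpha_3$ are roots.
\end{cor}

\begin{proof}
By Proposition~\ref{pro:reflect}, $M$ admits all reflections. Outside the types
$\beta_3'$ and $\beta_3''$ all Cartan matrices coincide, and $\Delta^M$ is the
root system of a finite Weyl group. Of the two remaining types it suffices to
treat $\beta_3'$. The maps $s_1$ and $s_3$ are the same for both types and
commute. Let $s_2'$ and $s_2''$ be the two versions of $s_2$, and let $W_0$ be
the group generated by $s_1$, $s_2'$ and $u=s_3s_2''s_3$. Then all maps $w_m$ lie
in $W_0\cup W_0s_3$. Put
\[ e_1=\alpha_1+\alpha_2+\alpha_3,\quad e_2=\alpha_2+\alpha_3,\quad
   e_3=\alpha_3,\quad e_4=\alpha_1+2\alpha_2+3\alpha_3 . \]
On these vectors $s_1$ and $s_2'$ act as the transpositions $(e_1\,e_2)$ and
$(e_2\,e_3)$, while $u$ interchanges $e_1$ with $e_4$ and $e_2$ with $-e_3$. So
$W_0$ preserves a finite spanning set. Hence $W_0$ and $\Delta^M$ are finite,
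and all $e_k$ are roots.

By Theorem~\ref{thm:PBW} it remains to see that $\dim\NA(V)<\infty$ for every
entry $V$ of a tuple with a skeleton of finite type. These algebras are well
known. If $\dim V=1$, then $q_V\ne1$ is a root of unity. Let $V$ have two points.
If $\ell_V^2=1$, then $\NA(V)$ is generated by two nilpotent elements which
commute up to a scalar. Otherwise $q_V=-1$ and $\zeta=\ell_V^2\ne1$ is a root of
unity. Regard $(V_s,V_{s'})$ as a pair over $G^s$. By Lemma~\ref{lem:scalar}(1),
each of its iterated reflections has Cartan matrix $A_2$, and
$(q_1,\lambda_{12},q_2)$ is $(-1,\zeta,-1)$, $(-1,\zeta^{-1},\zeta)$ or
$(\zeta,\zeta^{-1},-1)$. So Theorem~\ref{thm:PBW} applies.

Let $V$ have three points and support $\{r,s,t\}$. Choose $0\ne v_r\in V_r$ and
put $v_s=-tv_r$, $v_t=-sv_r$. Then $gv_h=-v_{g\tr h}$ for $g,h\in\supp V$, by the
relations in \S\ref{sub:three}. Writing $x,y,z$ for this basis, we have in
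$\NA(V)$
\[ x^2=y^2=z^2=xy+yz+zx=yx+zy+xz=0, \]
as in \cite{MS}. These relations allow us to move $z$ to the right in any word,
and they imply $xyx=yxy$. Hence $\dim\NA(V)\le12$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: The cases $ADE$, $C$ and $F_4$}
\label{sec:ACF}

We start with the first application of Lemma~\ref{lem:plane}.

\begin{lem}\label{lem:C}
Let $N$ be a tuple with a finite root system. Let $A=N_i$ and $V=N_j$ have two
points and non-commuting supports, and let $q_V=-1$. If $L=N_k$ is
one-dimensional and $\lambda(L,A)=1$, then $\lambda(L,V)=\pm1$.
\end{lem}

\begin{proof}
Assume that $\lambda=\lambda(L,V)\ne1$. By Theorem~\ref{thm:PBW}(3), the vectors
$\alpha_j+\alpha_k$ and $\alpha_i+\alpha_j$ are roots, with modules $L\ot V$ and
$X=X_1^{V,A}$. By Lemma~\ref{lem:dashed}(1), $\kappa(V,A)=1$, and $L\ot V$ and
$X$ have two points and non-commuting supports. Since $\lambda(V,V)=1$,
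\[ \kappa(L\ot V,X)=\lambda(L,X)^2\kappa(V,X)=\lambda^2. \]
The coefficients of $\alpha_i$ and $\alpha_k$ show that Lemma~\ref{lem:plane}
applies to the two roots. So $\lambda^2=1$ by Lemma~\ref{lem:dashed}(1).
\end{proof}

Until the end of Section~\ref{sec:B}, let $M$ be a tuple with a finite root
system whose supports generate the non-abelian group $G$. Let $A^M$ be
indecomposable of finite type and rank $\theta\ge3$, numbered as in
Table~\ref{tab:skeletons}. Let $J$ be the set of all vertices in types $ADE$, let
$J=\{1,\dots,\theta-1\}$ in types $B$ and $C$, and let $J=\{3,4\}$ in type $F_4$.

\begin{lem}\label{lem:J}
One of the following holds.
\begin{enumerate}
\item $A^M$ is of type $B_\theta$ and $\dim M_j=1$ for all $j\in J$.
\item For all $j\in J$ the module $M_j$ has two points and $q_j=-1$. Adjacent
vertices in $J$ have non-commuting supports.
\end{enumerate}
\end{lem}

\begin{proof}
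The set $J$ spans a simply-laced tree with at least two vertices, and it
contains a leaf $i$ of the whole diagram. Apply Lemma~\ref{lem:leaf} to $i$.
Suppose that $\dim M_i=1$. By Lemma~\ref{lem:scalar}(1), $\dim M_j=1$ and
$a_{kj}=-1$ imply $\dim M_k=1$. This reaches all of $J$, and outside type $B$ it
reaches all vertices. As $G$ is non-abelian, (1) holds.

Otherwise the edge at $i$ joins two modules with two points and non-commuting
supports. Let $\{h,j\}$ be any edge in $J$ with this property, and let $k\in J$
be another neighbour of $j$. By Lemma~\ref{lem:scalar}(1), $\lambda_{jk}$ is not
defined. By Lemma~\ref{lem:next}, an element of $O_j$ moves all elements of
$O_k$. So $M_k$ has two points by Corollary~\ref{cor:bound}. By induction every
edge in $J$ has the property, and Corollary~\ref{cor:bound}(3) gives $q_j=-1$.
\end{proof}

\begin{pro}\label{pro:ACF}
If $A^M$ is not of type $B_\theta$, then $M$ has a skeleton of finite type.
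\end{pro}

\begin{proof}
Lemma~\ref{lem:J}(2) holds, and this settles the types $ADE$. In types $C$ and
$F_4$ let $j\in J$ and $k\notin J$ be the ends of the double edge, so that
$a_{jk}=-2$ and $a_{kj}=-1$. Suppose that $\lambda_{jk}$ is not defined. By
Lemma~\ref{lem:next} and Corollary~\ref{cor:bound}, $M_k$ has two points and
$O_j,O_k$ do not commute. Lemma~\ref{lem:dashed}(2) gives first $\kappa_{jk}=1$
and then $a_{jk}=-1$, a contradiction. So $\lambda_{jk}$ is defined, and it is
not $1$. By Lemma~\ref{lem:scalar}(1), $\dim M_k=1$ and
$q_k\in\{-1,\lambda_{jk}^{-1}\}$. Lemma~\ref{lem:C} now gives
$q_k=\lambda_{jk}=-1$ and $\charK\ne2$. In type $C$ this is the skeleton
$\gamma_\theta$.

In type $F_4$ we have $(j,k)=(3,2)$. By Lemma~\ref{lem:scalar}(1), $\dim M_1=1$
and $q_1\in\{-1,\lambda_{12}^{-1}\}$. The entries $L=M_2\ot M_1$,
$V=M_2\ot M_3$ and $A=M_4$ of $R_2(M)$ satisfy the assumptions of
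Lemma~\ref{lem:C}, and
$\lambda(L,V)=q_2^2\lambda_{23}\lambda_{12}=-\lambda_{12}$. Since
$\lambda_{12}\ne1$, we get $\lambda_{12}=q_1=-1$. This is the skeleton
$\varphi_4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: The case $B$}\label{sec:B}

Now let $A^M$ be of type $B_\theta$.

\begin{pro}\label{pro:B2}
In case (2) of Lemma~\ref{lem:J}, $M$ has the skeleton $\beta_\theta$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:eps} there is a central involution $\epsilon$ with
$O_j=\{g_j,\epsilon g_j\}$ for all $j<\theta$. Since $a_{\theta-1,\theta}=-1$,
Lemmas~\ref{lem:scalar}(1) and~\ref{lem:next} show that
$g_{\theta-1}\tr t=\epsilon t$ for all $t\in O_\theta$. Thus
$\epsilon O_\theta=O_\theta$, and $|O_\theta|\le4$ by
Corollary~\ref{cor:bound}(1). The image of $O_\theta$ in
$G/\langle\epsilon\rangle$ is a class with at most two elements, so it is
commutative. The images of the $g_j$ are central. Hence
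$G/\langle\epsilon\rangle$ is abelian and $O_\theta=\{t,\epsilon t\}$.

It follows that $G^t$ is generated by $t$, by the $g_j$ with $j<\theta-1$, and by
the central elements $\epsilon$ and $g_{\theta-1}^2$. All of them act on
$(M_\theta)_t$ by scalars, so $M_\theta$ has two points. Finally,
$\kappa_{\theta-1,\theta}=1$ and $\charK=3$ by Lemma~\ref{lem:dashed}(2),(3).
\end{proof}

In case (1) of Lemma~\ref{lem:J}, Corollary~\ref{cor:bound}(2) gives
$|O_\theta|\le3$. By Lemma~\ref{lem:S3} and \S\ref{sub:three},
$G/Z(G)\simeq\Sy_3$ and $M_\theta$ has three points. The next lemma determines
the scalars.

\begin{lem}\label{lem:B3}
Let $G/Z(G)\simeq\Sy_3$ and let $N$ be a tuple with a finite root system. Assume
that three entries $N_1,N_2,N_3$ have $1,1,3$ points and that their Cartan matrix
is $B_3$ with $a_{32}=-2$. Then $(N_1,N_2,N_3)$ has the skeleton $\beta_3'$.
\end{lem}

\begin{proof}
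By Lemma~\ref{lem:three}, $q_3=-1$ and $\lambda_{23}=p^{-1}$ with $p^2-p+1=0$.
Put $\mu=\lambda_{12}\ne1$. Lemma~\ref{lem:scalar}(1) gives
\[ q_1,q_2\in\{-1,\mu^{-1}\},\qquad q_2\in\{-1,p\}. \]

Let $\charK=3$. Then $p=q_2=-1$, and the first and third entries of $R_2(N)$ have
squared braiding $q_2^2\mu p^{-1}=-\mu$. If $-\mu\ne1$, then
Theorem~\ref{thm:PBW}(3) and Lemma~\ref{lem:three}(1) give $-\mu=-1$, which is
false. So $\mu=q_1=-1$, as required.

Let $\charK\ne3$, so that $p\ne\pm1$. By Lemma~\ref{lem:D}, $U=R_3(N)_2$ has two
points, and
\[ q_U=-q_2p^{-1},\qquad \lambda(U,N_1)=\mu,\qquad
   \lambda(U,N_2)=q_2^2p^{-2}. \]
The reduced sequence $(3,1,2)$ shows that $\gamma=\alpha_1+\alpha_2+2\alpha_3$ is
a root with module $U'=N_1\ot U$. Let $x\alpha_2+y\gamma$ be a positive root. Its
coefficient at $\alpha_1$ is $y$. Its image under $s_3^N$ is positive and has
coefficient $2x$ at $\alpha_3$. So $x,y\ge0$, and Lemma~\ref{lem:plane} applies
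to $\gamma$ and $\alpha_2$. Since $p^{-1}\notin\{1,-1,p\}$,
Lemma~\ref{lem:scalar}(1),(2) shows that
\begin{equation}\label{eq:forbidden}
q_{U'}=-q_1q_2\mu p^{-1}\quad\text{and}\quad\lambda(U',N_2)=\mu q_2^2p^{-2}
\quad\text{are not both equal to }p^{-1}.
\end{equation}

If $q_2=p$, then $\mu=p^{-1}$, and \eqref{eq:forbidden} excludes $q_1=-1$. So
$q_1=p$, and the skeleton is $\beta_3'$.

Suppose that $q_2=-1$. Then $q_U=p^{-1}$. The module $X_2^{U,N_1}$ is non-zero,
and it is simple by Theorem~\ref{thm:PBW}(3) for $R_3(N)$. So $\mu=p$ by
Lemma~\ref{lem:scalar}(2). Now \eqref{eq:forbidden} excludes $q_1=p^{-1}$, and
hence $q_1=-1$. The tuple $R_1(N)$ has the same third entry as $N$, and its
scalars are
\[ q_1=-1,\quad q_2=p,\quad \lambda_{12}=\lambda_{23}=p^{-1},\quad
   \lambda_{13}=1. \]
By Lemmas~\ref{lem:scalar}(1) and~\ref{lem:D} it satisfies the assumptions of the
present lemma. This contradicts the previous paragraph.
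\end{proof}

\begin{pro}\label{pro:B1}
In case (1) of Lemma~\ref{lem:J}, $\theta=3$ and $M$ has the skeleton $\beta_3'$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:B3}, the last three entries have the skeleton $\beta_3'$.
Suppose that $\theta\ge4$, and renumber the last four vertices as $0,1,2,3$. By
Corollary~\ref{cor:finite}, $e=\alpha_1+\alpha_2+\alpha_3$ and
$\gamma=\alpha_1+2\alpha_2+3\alpha_3$ are roots of this triple, and hence of $M$.
Lemma~\ref{lem:plane} applies to $\alpha_0$ and $e$, and
$\lambda(M_0,M_e)=\lambda_{01}\ne1$. So $\beta=\alpha_0+e$ is a root.

Let $x\beta+y\gamma$ be a positive root. It is not $\alpha_0$, and its
coefficient at $\alpha_0$ is $x$. Its image under $s_0^M$ has coefficient $y$ at
$\alpha_0$. So $x,y\ge0$, and $X_1^{M_\beta,M_\gamma}$ is simple or zero by
Lemma~\ref{lem:plane}. But $\beta$ and $\gamma$ have odd coefficients at
$\alpha_3$, so the supports of $M_\beta$ and $M_\gamma$ map to transpositions in
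$\Sy_3$. Both modules therefore have three points, contrary to
Lemma~\ref{lem:three}(3).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: The classification}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(2) follows from Lemma~\ref{lem:S3} and
Corollary~\ref{cor:finite}, and (2)$\Rightarrow$(3) is part of
Theorem~\ref{thm:AHS}.

Assume (3). By Lemma~\ref{lem:finitetype}, some iterated reflection $N$ of $M$
has an indecomposable Cartan matrix of finite type. By Theorem~\ref{thm:AHS},
$M$ is isomorphic to an iterated reflection of $N$. In particular the group
generated by the supports of $N$ contains those of $M$, so it is $G$. By
Propositions~\ref{pro:ACF}, \ref{pro:B2} and~\ref{pro:B1}, $N$ has a skeleton of
finite type. By Proposition~\ref{pro:reflect}, so does $M$.
\end{proof}

\appendix
\section{Reflections of a pair}\label{app}

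Most formulas in this appendix can be found, in terms of characters of
centralizers, in \cite[\S4]{HS2}, \cite[\S\S4, 6]{HV3} or \cite{HV}. We derive
them from the rules of \S\ref{sub:YD}.

\subsection{Modules with two points}
In this subsection $V$ has two points, $\supp V=\{s,s'\}$ and $q=q_V$.

\begin{lem}\label{lem:dashed}
Let $W$ have $n$ points, and assume that $\supp W$ does not commute with
$\supp V$.
\begin{enumerate}
\item The scalar $\kappa=\kappa(V,W)$ is defined and $X_1\ne0$. The module $X_1$
is simple if and only if $\kappa=1$. In this case it has $n$ points, its support
does not commute with $\supp V$, $q_{X_1}=-q\,q_W$, and $X_1=(\ad v)(W)$ for
every non-zero homogeneous $v\in V$.
\item $a_{V,W}=-1$ if and only if $\kappa=1$ and $q=-1$.
\item Let $n=2$ and $\kappa=1$. Then $\kappa(V^*,W)=1$. Moreover $a_{V,W}=-2$ if
and only if $q=1$ and $\charK=3$, and in that case $X_2=X_1^{V,X_1}$.
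\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $\tau=c^2$ preserves degrees and interchanges $V_s\ot W$ with
$V_{s'}\ot W$. So each homogeneous component of $V\ot W$ is the sum of two lines
interchanged by $\tau$, and $\tau^2$ is a scalar on it. As $G$ is transitive on
$\supp V\times\supp W$, the support of $V\ot W$ is a single class and $\kappa$ is
defined. The module $V\ot W$ is not simple, since $\tau$ is not a scalar. If
$\kappa\ne1$, then $X_1=V\ot W$. If $\kappa=1$, then on each component $1-\tau$
maps both lines onto one line, on which $\tau=-1$. The claims follow from this
and rule (a).

(2) The conditions are necessary by Theorem~\ref{thm:AHS}, part (1) and
Corollary~\ref{cor:bound}(3). If they hold, then
$(\ad v)(X_1)=(\ad v)^2(W)=0$ for homogeneous $v$, because $v^2=0$.

(3) Let $t\in\supp W$, let $\epsilon$ be as in Lemma~\ref{lem:eps}, and let $G^s$
and $G^t$ act on $V_s$ and $W_t$ by the characters $\sigma$ and $\rho$. Since
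$(st)^2=\epsilon s^2t^2$, rule (a) gives
$\kappa=\sigma(\epsilon t^2)\rho(\epsilon s^2)$. This expression is inverted when
$V$ is replaced by $V^*$.

Put $\tau'=c_1\tau c_1$. This map commutes with $\tau$ and restricts to $c^2$ on
$V\ot X_1$. By (1), $V\ot X_1$ is spanned by the elements $(1-\tau)y$, where
$y=v\ot v\ot w$ with $v$ homogeneous. From $c_1y=qy$ we get
$c_1\tau y=q^{-1}\tau'y$, and so
$(1-\tau)c_1(1-\tau)y=(q-q^{-1}\tau')(1-\tau)y$. Therefore
\begin{equation}\label{eq:phi2}
\varphi_2=(1+q)(1-q^{-1}\tau')\quad\text{on }V\ot X_1 .
\end{equation}
On this space $\tau'^2=\kappa(V,X_1)=\lambda(V,V)^2=q^4$.

Let $a_{V,W}=-2$. Then $q\ne-1$ by (2). As $X_2$ is simple and $V\ot X_1$ is not,
\eqref{eq:phi2} shows that $q$ is an eigenvalue of $\tau'$. So $q^2=q^4$, whence
$q=1$ and $\charK\ne2$. By Lemma~\ref{lem:insert}(1) with $m=0$, the algebra
$\NA(V_s)$ vanishes in degree three. Thus $\charK=3$.

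Conversely, let $q=1$ and $\charK=3$, and let $0\ne v\in V_s$. In $\NA(V)$ we have
$v^3=0$, and $Vv=vV$ because $\lambda(V,V)=1$. By (1) and induction,
$X_m=(\ad v)^m(W)$ for all $m$, so $X_3=0$. By \eqref{eq:phi2},
$X_2=X_1^{V,X_1}\ne0$.
\end{proof}

\begin{lem}\label{lem:222}
Let $q=-1$. Let $A,B$ have two points, and assume that neither support commutes
with $\supp V$. If $\kappa(V,A)=\kappa(V,B)=\lambda(A,B)=1$, then
$\lambda(X_1^{V,A},X_1^{V,B})=1$.
\end{lem}

\begin{proof}
Put $A'=X_1^{V,A}$ and $B'=X_1^{V,B}$. By Lemma~\ref{lem:dashed}(1),
$q_{A'}=q_A$ and $q_{B'}=q_B$, and the homogeneous components are
$A'_{sr}=(1-\tau)(V_s\ot A_r)$ and $B'_{st}=(1-\tau)(V_s\ot B_t)$ with
$r\in\supp A$, $t\in\supp B$. The element $h=r^{-1}t$ commutes with $r$, $s$ and
$t$. Let it act on $A_r$, $V_s$, $B_t$ by $x$, $y$, $z$. Then $st=(sr)h$ acts on
$A'_{sr}$ by $q_Axy$, and $sr=(st)h^{-1}$ acts on $B'_{st}$ by $q_By^{-1}z^{-1}$.
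So $c^2$ on $A'_{sr}\ot B'_{st}$ is $(q_Ax)(q_Bz^{-1})$. Here $q_Ax$ is the action
of $t$ on $A_r$ and $q_Bz^{-1}$ is the action of $r$ on $B_t$. Their product is
$\lambda(A,B)=1$.
\end{proof}

\begin{lem}\label{lem:21}
Let $q=-1$ and $\dim L=1$. Assume that $\lambda=\lambda(V,L)\ne1$ and
$\lambda^2\ell_V^2=1$. Then $a_{V,L}=-2$, the module $L'=X_2^{V,L}$ is
one-dimensional, $q_{L'}=q_L$ and $\lambda(V^*,L')=\lambda$. If $W$ is as in
Lemma~\ref{lem:dashed} and $\kappa(V,W)=\lambda(L,W)=1$, then
$\lambda(L',X_1^{V,W})=1$.
\end{lem}

\begin{proof}
Let $Y$ be as in Lemma~\ref{lem:scalar}. The map $1+c$ kills $V_s\ot V_s$ and
$V_{s'}\ot V_{s'}$. On $V_s\ot V_{s'}\oplus V_{s'}\ot V_s$ we have
$c^2=\lambda^{-2}$. So $Y$ is a line in this plane, and $c=-\lambda^{-1}$ on $Y$.
Hence $a_{V,L}=-2$ by Lemma~\ref{lem:scalar}(3), and $L'=Y\ot L$. Both $s$ on $Y$
and $ss'$ on $V_s$ act by $\ell_V$, so $\lambda(Y,V)=\lambda^{-2}$. By rule (a),
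$q_Y=\lambda^{-2}$. Thus $q_{L'}=q_L$ and $\lambda(L',V)=\lambda^{-1}$.

By the braid relation, the squared braiding of $(V\ot V)\ot W$ is
$\tau c_1\tau c_1^{-1}$. On $Y\ot W$ we have $c_1^{-1}=-\lambda$. Further, $\tau$
maps $Y\ot W$ into $(V_s\ot V_s\oplus V_{s'}\ot V_{s'})\ot W$, where $c_1=-1$. As
$\tau^2=1$, we get $\lambda(Y,W)=\lambda$. Hence
$\lambda(L',X_1^{V,W})=\lambda(L',V)\lambda(L',W)=1$.
\end{proof}

\subsection{Modules with three points}\label{sub:three}
In this subsection $G/Z(G)\simeq\Sy_3$. The centralizer of a non-central element
$g$ is the abelian group $\langle g\rangle Z(G)$. So a simple module has three
points if its support maps to the transpositions, and two points if it maps to
the $3$-cycles.

Let $V$ have three points and support $\{r,s,t\}$. Then $r\tr s=t$ for every
ordering of the support, and $r^2=s^2=t^2$ is central. The submodule
$\bigoplus_{g\ne h}V_g\ot V_h$ has two homogeneous components, of degrees
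$rs=tr=st$ and $sr=rt=ts$. Each consists of three lines which are permuted
cyclically by $c$. For $v\in V_r$ we have $c^3(v\ot tv)=srtv\ot tv$, and
$srt=r^3$. So on both components $c$ has minimal polynomial $x^3-q_V^3$.

\begin{lem}\label{lem:three}
Let $V$ have three points.
\begin{enumerate}
\item Let $\dim L=1$ and $\lambda(V,L)=p^{-1}\ne1$. Then $X_2^{V,L}\ne0$. If this
module is simple, then $p^2-p+1=0$.
\item If $a_{V,W}=-2$ for some simple module $W$, then $q_V=-1$.
\item If $V'$ has three points, then $X_1^{V,V'}$ is neither zero nor simple.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The module is non-zero by Lemma~\ref{lem:scalar}(1). If it is simple, then
$(1+c)(1-p^{-1}c)$ has rank at most one on $(V\ot V)_{rs}$. So $(x+1)(x-p)$
divides $x^3-q_V^3$. Hence $q_V^3=-1$, and $x-p$ divides $x^2-x+1$.

(2) Let $(g_1,g_2)$ occur in $X_1$, and choose $r\in\supp V$ different from $g_1$
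and $g_1^*$. Then $r$ moves $g_1$. Apply Lemma~\ref{lem:insert}(1) with $m=1$ and
$n=2$.

(3) Let $r\in\supp V$ and $r'\in\supp V'$ have different images in $\Sy_3$. Then
$g=rr'$ maps to a $3$-cycle. By rule (a), $c^2$ permutes three independent lines
of $(V\ot V')_g$ cyclically. So $X_1$ has dimension at least two in degree $g$,
which is impossible for a simple module.
\end{proof}

\begin{lem}\label{lem:D}
Let $V$ have three points, let $q_V=-1$, and let $p^2-p+1=0$.
\begin{enumerate}
\item Let $\dim L=1$ and $\lambda(V,L)=p^{-1}$. Then $a_{V,L}=-2$, the module
$U=X_2^{V,L}$ has two points, its support does not commute with $\supp V$, and
\[ q_U=-q_Lp^{-1},\qquad \ell_U=-p,\qquad \kappa(U,V^*)=1. \]
\item Every module $U$ with two points, $\ell_U=-p$ and $\kappa(U,V^*)=1$ is
isomorphic to $X_2^{V,L}$ for some $L$ as in (1). Hence $a_{V^*,U}=-2$ and
$X_2^{V^*,U}\simeq L$.
\end{enumerate}
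\end{lem}

\begin{proof}
Put $D=(1+c)(1-p^{-1}c)(V\ot V)$. The map $1+c$ kills each $V_g\ot V_g$, and
$x^3+1=(x+1)(x-p)(x-p^{-1})$. So $D$ has two points and support $\{rs,sr\}$, and
$c=p^{-1}$ on $D$. By rule (a), $q_D=p^{-2}$. The central element $r^2$ acts
trivially on $V$. Since $(sr)(rs)=r^4$, the element $sr$ acts on $D_{rs}$ by
$q_D^{-1}$, and hence $\ell_D=q_D^{-2}=p^4=-p$. The line $D_{rs}\ot(V^*)_{s^{-1}}$
has degree $r$, and $r^2$ acts on it trivially. So rule (a) and
Lemma~\ref{lem:dashed}(1) give $\kappa(D,V^*)=(q_Dq_V)^{-2}=p^4$. For any
one-dimensional $L$ we obtain
\begin{equation}\label{eq:DL}
q_{D\ot L}=p^{-2}q_L\lambda(V,L)^2,\qquad
\kappa(D\ot L,V^*)=p^4\lambda(V,L)^{-2}.
\end{equation}
As $p^3=-1$, claim (1) follows from this and Lemma~\ref{lem:scalar}(3).

(2) Choose $u\in\supp U$ and $d\in\supp D$ such that $z=ud^{-1}$ is central. Then
$\epsilon=(r\tr u)u^{-1}=(r\tr d)d^{-1}$ is inverted by $r$ and commutes with
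$u$. As $G=\langle r,u\rangle Z(G)$, it generates $[G,G]$. The group $H=G^u=G^d$
acts on $U_u$ and on $D_d$ by characters, both of which take the value $-p$ at
$\epsilon$. Their quotient is a character of $H/[G,G]$, so it extends to a
character $\chi$ of $G$. Let $L$ be the one-dimensional module with degree $z$
and character $\chi$. Then $U\simeq D\ot L$, and \eqref{eq:DL} gives
$\lambda(V,L)=\pm p^{-1}$. Multiplying $\chi$ by the sign character of $\Sy_3$
changes the sign of $\lambda(V,L)$ and does not change $\chi|_H$. So we can
arrange that $\lambda(V,L)=p^{-1}$. The last claim follows from
Theorem~\ref{thm:AHS} for the pair $(V,L)$.
\end{proof}

\end{document}
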